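\documentclass[11pt, a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observ}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Os}{O^*}
\newcommand{\eps}{\epsilon}

\begin{document}
\pagestyle{plain}

\title{Covering Disks and Planar Regions with Two Centers\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic $O(n\log^8 n)$-time algorithm that finds two smallest congruent disks whose union covers $n$ given disks in the plane. The best previous bound was $O(n^3\log^4 n)$. The algorithm accepts any $n$ compact semi-algebraic sets of constant complexity, so it also applies to segments and to arbitrary polygons. We then show that piercing disks with two points, intersecting disks with two centers, and the discrete two-center problem are at least as hard as a variant of Hopcroft's problem.
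\end{abstract}

\section{Introduction}

The planar \emph{two-center problem} asks for two congruent disks of least radius that together contain $n$ given points. Sharir~\cite{sharir97} found the first near-linear algorithm, with running time $O(n\log^9 n)$. After several improvements~\cite{eppstein97,chan99,wang20}, Cho, Oh, Wang and Xue~\cite{cho24} reached the optimal bound $O(n\log n)$. Less is known when the set to be covered is a region. For one convex polygon there are near-linear algorithms by Kim and Shin~\cite{kim00} and by Choi, Jeong and Ahn~\cite{choi21}. For a set of segments, Sadhu et al.~\cite{sadhu17} gave a $\sqrt2$-approximation.

Ahn, Kim, Knauer, Schlipf, Shin and Vigneron~\cite{ahn13} introduced three versions for an input of $n$ disks. In the \emph{general covering problem}, every input disk must lie in the union of the two output disks. In the \emph{restricted covering problem}, it must lie in one of them. In the \emph{intersection problem}, it must meet one of them. They solved the last two problems in near-quadratic time, and Kang, Choi and Ahn~\cite{kang21} later improved the logarithmic factors. For general covering they obtained $O(n^3\log^4 n)$, and we are aware of no improvement since. It is natural to ask which of the three problems admit a near-linear algorithm, as the problem for points does.

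\paragraph{Our results.}
We solve the general covering problem in $O(n\log^8 n)$ deterministic time. The input need not consist of disks: any $n$ compact semi-algebraic sets of constant complexity will do. They may be nonconvex, and their union may have quadratic complexity.

For the other two problems we exhibit an obstacle. The \emph{uncovered point problem} is to decide, for $n$ points and $n$ lines given by integers, whether some point lies on none of the lines. It is a variant of Hopcroft's problem, which asks whether some point lies on some line. Range searching solves both in $n^{4/3+o(1)}$ time~\cite{matousek93,chanzheng22}, and we know of no published algorithm with a smaller exponent for either. For Hopcroft's problem, Erickson~\cite{erickson96} proved an $\Omega(n^{4/3})$ lower bound in a restricted model.

We reduce the uncovered point problem to the intersection problem and to the restricted covering problem. We also reduce it to the weighted two-center problem~\cite{drezner84} and to the discrete two-center problem, in which the centers must be input points. Hence the exponent in the algorithm of Agarwal, Sharir and Welzl~\cite{asw98} for the discrete problem is optimal, unless the uncovered point problem can be solved with an exponent below $4/3$. The conditional lower bounds in~\cite{chy23,blank26} need a higher dimension or more centers. Our lower bounds are conditional too, and we have no reduction from Hopcroft's problem itself.

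The following table compares the results with earlier deterministic bounds.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
&Previous&This paper\\ \hline
General covering of disks&$O(n^3\log^4 n)$ \cite{ahn13}&$O(n\log^8 n)$\\
Covering a polygon&$O(n\log n)$, convex case only \cite{choi21}&$O(n\log^8 n)$, any polygon\\
Covering semi-algebraic sets&--&$O(n\log^8 n)$\\ \hline
Intersection, restricted covering&$O(n^2\log^3 n/\log\log n)$ \cite{kang21}&uncovered-point-hard\\
Discrete two-center&$O(n^{4/3}\log^5 n)$ \cite{asw98}&uncovered-point-hard\\ \hline
\end{tabular}
\end{center}

The outline of our algorithm comes from the algorithms for points~\cite{sharir97,eppstein97}. Distant centers slide along the boundary of an intersection of disks. Close centers are found by a monotone search over pairs of rays, a continuous form of which is used for convex polygons in~\cite{choi21}. For general regions, the difficulty is that many objects can be shared between the two disks, and that they can be divided in infinitely many ways. We add two ingredients. For distant centers, it suffices to cover $O(n)$ fixed points and four \emph{guard} arcs, which change only a near-linear number of times (Lemmas~\ref{lem:guards} and~\ref{lem:computeguards}). For close centers, we split the search so that different subproblems have \emph{disjoint} convex sets of candidate centers, which makes their total size near-linear (Lemma~\ref{lem:packing}).

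\paragraph{Notation.}
An \emph{object} is a nonempty compact subset of the plane given by a Boolean combination of a bounded number of polynomial inequalities of bounded degree. When a radius $r$ is understood, $D(c)$ is the closed disk of radius $r$ centered at $c$. For $X\subseteq\R^2$, the set
\[
K(X)=\{c : X\subseteq D(c)\}=\bigcap_{z\in X}D(z)
\]
is convex. An \emph{interval} may be open, closed, half-open or a single point. The \emph{$x$-range} of a set is its projection to the $x$-axis. The notation $\Os(\cdot)$ hides factors $(\log\log n)^{O(1)}$.

We use the real RAM in which the real roots of a polynomial of bounded degree can be computed in constant time. We do not assume general position.

\section{Covering Regions with Two Centers}\label{sec:cover}

Let $U$ be the union of $n$ objects. A pair of points $(p,q)$ is a \emph{cover} of radius $r$ if $U\subseteq D(p)\cup D(q)$. We want a cover of the least possible radius $r^*$. The case that $U$ has at most two points is easily recognized, so we assume $r^*>0$.

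We first show that an optimal cover has one of two forms. Scale the input so that a smallest axis-parallel square containing $U$ has side $1$. Choose $O(1)$ points such that every point of this square is within distance $1/100$ of one of them. Choose $O(1)$ unit vectors such that every unit vector is within distance $1/100$ of one of them. The object boundaries contain segments of only $O(n)$ directions, and we choose the vectors so that none is parallel to such a segment.

A \emph{frame} is a Cartesian coordinate system whose origin $o$ is a chosen point and whose upward direction $u$ is a chosen vector. In a frame, let
\[
H^-=\{y\le -1/10\},\qquad H^+=\{y\ge 1/10\}.
\]
We order the rays from $o$ in each of the halfplanes $\{x\le0\}$ and $\{x\ge0\}$ from the downward ray to the upward ray. A cover $(p,q)$ is
\begin{itemize}
\item \emph{distant} if $p\in H^-$, $q\in H^+$, $\emptyset\ne U\cap H^-\subseteq D(p)$, and $\emptyset\neq U\cap H^+\subseteq D(q)$;
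\item \emph{close} if $o\in D(p)\cap D(q)$, and each of $\{x\le0\}$ and $\{x\ge0\}$ contains a ray from $o$ such that the points of $U$ on this ray and on earlier rays lie in $D(p)$, while those on this ray and on later rays lie in $D(q)$.
\end{itemize}

\begin{lemma}\label{lem:frames}
If $r\ge r^*$, then in some frame there is a distant or a close cover of radius $r$.
\end{lemma}
\begin{proof}
Both properties persist when the radius grows, so let $r=r^*$. Take a cover $(p,q)$. Projecting a center onto the convex hull of $U$ does not increase its distance to any point of $U$, so we may assume that $p$ and $q$ lie in this hull. Let $m$ be their midpoint, and let $e$ be a unit vector with $q-p=|pq|\,e$. Take a frame with $|o-m|\le1/100$ and $|u-e|\le1/100$.

Suppose that $|pq|>1/4$. Every $z$ in the hull satisfies
\[
|y(z)-\langle z-m,e\rangle|\le |z-m|\,|u-e|+|m-o|\le(\sqrt2+1)/100<1/40 .
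\]
Since $\langle p-m,e\rangle<-1/8$, we get $p\in H^-$, and so $U$ meets $H^-$. Each $z\in U\cap H^-$ has $\langle z-m,e\rangle<0$. It is thus closer to $p$ than to $q$, and lies in $D(p)$. The same argument applies to $q$, so the cover is distant.

Suppose that $|pq|\le1/4$. The diameter of $U$ is at least $1$ and at most $2r+|pq|$, so $r\ge3/8$. As $|op|,|oq|\le0.135$, both disks contain the disk of radius $0.24$ around $o$. If $p=q$ we are done. Otherwise, the upward ray leaves $D(p)$ at a point $z$ with $\langle z-m,e\rangle\ge0.24\cdot0.99-0.01>0$. Hence $D(q)$ reaches strictly farther along this ray than $D(p)$. Symmetrically, $D(p)$ reaches strictly farther along the downward ray. The two disks reach equally far along at most two rays, since their circles have at most two common points. By continuity, each of $\{x\le0\}$ and $\{x\ge0\}$ contains exactly one such ray. Before it $D(p)$ reaches farther, and after it $D(q)$ does. So the cover is close.
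\end{proof}

\subsection{Decision Algorithm}

Fix $r>0$ and a frame. We describe two procedures, which answer ``yes'' only after finding a cover of radius $r$. The first succeeds whenever a distant cover exists, and the second whenever a close cover exists. By Lemma~\ref{lem:frames}, running both in all frames decides whether $r\ge r^*$.

To prepare for parametric search, we keep track of the dependence on $r$. A number, set, function or statement is \emph{simple} if it is defined by a first-order formula over the reals, of length bounded by a constant, whose parameters are $r$ and numbers that do not depend on $r$. By quantifier elimination~\cite{bpr06}, a simple subset of $\R$ consists of $O(1)$ intervals with simple endpoints. A simple statement can be evaluated in constant time. Its truth value changes at $O(1)$ values of $r$, which can be computed in constant time.

The procedures store every quantity that depends on $r$ as such a formula. They learn about $r$ only by evaluating simple statements, which we call \emph{tests}. A \emph{round} is a batch of tests that can all be listed before any of them is evaluated. Independent subproblems share their rounds. We use two known facts.
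\begin{itemize}
\item[(F1)] Consider a sequence over $m$ symbols in which neighbors are distinct. If its alternating subsequences $a,b,a,b,\dots$ have bounded length, then it has length $O(m\log^*m)$. If it has no subsequence $a,b,a,b$ with $a\ne b$, then it has length at most $2m-1$~\cite{sa95}.
\item[(F2)] Two sorted lists of total length $m$ can be merged in $O(\log\log m)$ rounds of $O(m)$ comparisons each, and in $O(m\log\log m)$ time~\cite{valiant75}.
\end{itemize}
All our lists have size polynomial in $n$. So the envelope of $m$ simple partial functions has $\Os(m)$ pieces, and divide and conquer computes it in $\Os(m\log n)$ time and $\Os(\log n)$ rounds. The same bounds hold for sorting.

\subsubsection{Intersections of convex sets.}

Let $Z$ be the intersection of a linearly ordered family of simple compact convex sets, called \emph{constraints}. For $x$ in the $x$-range of $Z$, the \emph{top label} at $x$ is the first constraint that has the same highest point with abscissa $x$ as $Z$. The \emph{bottom label} is defined likewise. We store $Z$ as the sorted list of maximal intervals on which both labels are constant. The closure of the part of $Z$ over such an interval is a \emph{trapezoid}. Each interval endpoint is determined by at most two constraints, so trapezoids are simple.

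\begin{lemma}\label{lem:regions}
Let $Z$ be an intersection of $m$ constraints.
\begin{itemize}
\item[(a)] If $Z$ has $k$ distinct labels, then it has $\Os(k)$ trapezoids.
\item[(b)] We can compute $Z$, or find that it is empty, in $\Os(m\log n)$ time and $\Os(\log n)$ rounds. Two such sets with $k$ trapezoids in total can be intersected in $\Os(k)$ time and $\Os(1)$ rounds.
\item[(c)] If $Z\neq\emptyset$, then within the bounds for computing $Z$ we can find at most four constraints that, together with the labels, have intersection $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
The result of comparing the tops, or the bottoms, of two constraints changes $O(1)$ times as $x$ varies. So (a) follows from (F1). To intersect two sets, we overlay their lists by (F2). On each resulting interval we take the lower top and the higher bottom, and keep the part where the top is not below the bottom. Then we join neighboring intervals with equal labels. Divide and conquer gives the rest of (b).

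The intersection of the labels agrees with $Z$ over the $x$-range $[x_1,x_2]$ of $Z$. If the $x$-range of some constraint ends at $x_2$, we add one such constraint. Otherwise we add one with the lowest top and one with the highest bottom immediately to the right of $x_2$, found by tournaments. Now the intersection has no point immediately to the right of $x_2$, and by convexity none farther right. We treat $x_1$ in the same way.
\end{proof}

\subsubsection{The distant case.}

We may assume that $U$ meets both $H^-$ and $H^+$. We compute
\[
P=H^-\cap K(U\cap H^-),\qquad Q=H^+\cap K(U\cap H^+)
\]
by Lemma~\ref{lem:regions}, with one constraint for each object that meets the halfplane. If either set is empty we answer ``no''. Otherwise we look for a cover in $P\times Q$.

\begin{observ}\label{obs:below}
Let $p\in P$. If $z\in U$ lies vertically below a point $w\in D(p)$, then $z\in D(p)$. The same holds for $Q$, with ``above'' in place of ``below''.
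\end{observ}
\begin{proof}
For $z\in H^-$ this follows from the definition of $P$. Otherwise $y(p)<y(z)\le y(w)$, so $|zp|\le|wp|$.
\end{proof}

Consequently, $D(p)$ loses no point of $U$ when $p$ moves vertically upward within $P$. Let $S$ and $T$ be the $x$-ranges of $P$ and $Q$. Let $p(s)$ be the highest point of $P$ with abscissa $s\in S$, and $q(t)$ the lowest point of $Q$ with abscissa $t\in T$. It suffices to consider the pairs $(p(s),q(t))$. For $X\subseteq U$, put
\[
I(X)=\{s\in S: X\subseteq D(p(s))\},\qquad J(X)=\{t\in T: X\subseteq D(q(t))\}.
\]

\begin{lemma}\label{lem:interval}
Each of $I(X)$ and $J(X)$ is a closed interval or empty. If $X$ is simple, they can be computed in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Since moving upward loses nothing, $I(X)$ is the $x$-range of the compact convex set $P\cap K(X)$. If $K(X)\neq\emptyset$, then $I(X)$ is the zero set of the distance between $K(X)$ and the vertical section of $P$ at $s$. This distance is a convex function of $s$, and it is simple over each trapezoid. Binary searches over the trapezoids find a minimizer and then the two ends of the zero set. Each end is determined by $X$ and one trapezoid. The argument for $J(X)$ is the same.
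\end{proof}

The complement of the union of two disks is connected and unbounded. So two disks cover an object if and only if they cover its boundary. No boundary contains a vertical segment. We can therefore write the boundaries as a union of $O(n)$ numbered \emph{arcs}, each the graph of a continuous simple function on a closed interval.

An arc $g$ is \emph{active} at $s$ if $D(p(s))$ contains its left endpoint but not all of $g$. Its \emph{exit} $e_g(s)$ is the infimum of the abscissae of the points of $g\setminus D(p(s))$. The part of $g$ up to and including the exit lies in $D(p(s))$, and $g$ continues to the right of the exit. We order the active arcs by increasing exit. In a tie, the arc that is higher immediately to the right of the exit comes first, and remaining ties are broken by number. The first active arc, if there is one, is the \emph{left guard} of $p(s)$. Exchanging left and right defines the \emph{right guard} of $p(s)$. Exchanging up and down defines the two guards of $q(t)$.

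\begin{lemma}\label{lem:guards}
The pair $(p(s),q(t))$ is a cover if and only if $D(p(s))\cup D(q(t))$ contains the endpoints of all arcs and the at most four guards.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $g$ be an arc contained in neither disk. Its left endpoint lies in one of the disks, say in $D(p(s))$. Then $g$ is active, so $p(s)$ has a left guard $h$, and $e_h(s)\le e_g(s)$. Let $w$ be the point of $h$ with abscissa $e_h(s)$. It lies in $D(p(s))$. It is also a limit of points of $h\setminus D(p(s))$, and these lie in $D(q(t))$ because $h$ is covered. So $w$ lies in both disks, and every point of $g$ with abscissa at most $x(w)$ is covered.

Starting from the right endpoint, we find in the same way a point $w'$ in both disks such that every point of $g$ with abscissa at least $x(w')$ is covered. Any other point of $g$ shares a vertical line with a point of the segment $ww'$. This segment lies in both disks, so the point is covered by Observation~\ref{obs:below}.
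\end{proof}

\begin{lemma}\label{lem:computeguards}
The guards of $p(s)$ change $\Os(n)$ times as $s$ runs through $S$. All changes can be computed in $\Os(n\log^2 n)$ time and $\Os(\log^2 n)$ rounds. The same holds for $q(t)$.
\end{lemma}
\begin{proof}
By symmetry we consider only the left guard of $p(s)$. Take two arcs $g$ and $h$. Choose $O(1)$ abscissae $\xi_1<\xi_2<\cdots$, including those of the four endpoints, with the following property. Over each open interval $(\xi_l,\xi_{l+1})$ on which both arcs are defined, either they coincide or one is strictly above the other throughout. Compute all intervals $I(g\cap\{x\le\xi_l\})$ and $I(h\cap\{x\le\xi_l\})$. Their endpoints divide $S$ into $O(1)$ points and open intervals. We claim that on each of these parts, the activity and the relative order of $g$ and $h$ are constant.

This is clear for the activity. For an active arc $g$, we have $e_g(s)\ge\xi_l$ exactly when $s\in I(g\cap\{x\le\xi_l\})$. So the index $l$ with $\xi_l\le e_g(s)<\xi_{l+1}$ is constant on the part, and likewise for $h$. If the two indices differ, they determine the order. If both equal $l$, then both arcs are defined over $[\xi_l,\xi_{l+1}]$. If they coincide there, their numbers determine the order. Otherwise say that $g$ is above $h$. By Observation~\ref{obs:below}, the part of $h$ over $(\xi_l,e_g(s)]$ lies in $D(p(s))$. Thus $e_g(s)\le e_h(s)$, and $g$ also wins a tie. This proves the claim, and shows that two arcs can be compared over all of $S$ in $O(\log n)$ time.

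Use an extra symbol for the absence of a guard. By the claim and (F1), the guard of any set of $m$ arcs changes $\Os(m)$ times. To compute the changes, we split the arcs into two halves, recurse, overlay the two results, and compare the two candidates on each interval of the overlay. Each breakpoint is determined by at most two arcs and one trapezoid of $P$, so it is simple. Each of the $O(\log n)$ levels takes $\Os(n\log n)$ time and $\Os(\log n)$ rounds.
\end{proof}

\paragraph{The grid.}
We cut $S$ at the ends of the trapezoids of $P$, at the changes of its guards, and at the ends of $I(\{z\})$ for every arc endpoint $z$. The cut values and the open intervals between them are the \emph{columns}. We divide $T$ into \emph{rows} in the same way. There are $\Os(n)$ columns and rows, and they divide $S\times T$ into \emph{cells}.

Within a cell, $p(s)$ and $q(t)$ are simple functions, and the guards and the set of uncovered endpoints are fixed. The cells in which an endpoint $z$ is uncovered form at most four quadrants of the grid, each containing a corner of the grid. For each corner and each column, we store the quadrant that extends farthest along that column. These tables are prefix or suffix minima and maxima. With them we find an uncovered endpoint of a given cell, if there is one, in constant time. So by Lemma~\ref{lem:guards} we can \emph{examine} a cell, that is, decide whether it contains a cover, in constant time.

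Suppose that a cell contains no cover, and let $(s,t)$ be its center. Lemma~\ref{lem:guards} gives a simple point $z\in U$ that is uncovered for $(s,t)$. It is an arc endpoint, or the point of a guard over the middle of its first uncovered interval. The interval $I(\{z\})$ misses $s$, so it misses one of the two closed half-lines bounded by $s$. The same holds for $J(\{z\})$ and $t$. In $O(\log n)$ time we thus find a closed quadrant with apex $(s,t)$ that contains no cover. We call the cell \emph{low} if this quadrant extends toward smaller $t$, and \emph{high} otherwise.

\paragraph{Searching the grid.}
We recursively search blocks of consecutive columns and consecutive rows, starting with the whole grid. We examine all cells in the middle column of the block, and answer ``yes'' if one contains a cover. Otherwise, binary search finds adjacent rows $d$ and $d+1$ whose cells in this column are low and high, respectively. Here an imaginary row before the block counts as low, and one after it counts as high.

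The quadrant of the low cell excludes all rows before $d$ on one side of the middle column. The quadrant of the high cell excludes all rows after $d+1$ on one side. We recurse on each side with the rows that are not excluded there. These rows are consecutive, and only $d$ and $d+1$ can be passed to both sides.

There is at most one block per column in the whole recursion. So each of the $O(\log n)$ levels has $\Os(n)$ rows in total. Each block also performs one binary search, which takes $O(\log^2 n)$ time. We obtain the following.

\begin{lemma}\label{lem:distant}
In $\Os(n\log^2 n)$ time and $\Os(\log^3 n)$ rounds, we can find a cover of radius $r$ or conclude that the frame has no distant cover of radius $r$.
\end{lemma}

\subsubsection{The close case.}

On each ray from $o$, consider the farthest point of $U\cup\{o\}$. Its distance from $o$ is the upper envelope of $n$ simple functions of the direction, which do not depend on $r$. Hence we can split the rays in $\{x\le0\}$ into $N=\Os(n)$ consecutive parts, each a single ray or an open interval of rays, on which the farthest point is a continuous simple function.

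We parametrize the $i$-th part by the interval $(i-1,i)$, respecting the order; for a single ray the parametrization is constant. Let $\gamma(t)$ be the farthest point on the ray with parameter $t$. The map $\gamma$ is undefined at integers, and we write $\gamma(t_1,t_2)$ for the set of its values on the open interval $(t_1,t_2)$. We define $\delta$ in the same way for $\{x\ge0\}$. By repeating the last ray, we may assume that both maps have $N$ parts. For $(\alpha,\beta)\in[0,N]^2$, let
\begin{align*}
P(\alpha,\beta)&=K\bigl(\{o\}\cup\gamma(0,\alpha)\cup\delta(0,\beta)\bigr),&
A&=\{(\alpha,\beta):P(\alpha,\beta)\neq\emptyset\},\\
Q(\alpha,\beta)&=K\bigl(\{o\}\cup\gamma(\alpha,N)\cup\delta(\beta,N)\bigr),&
B&=\{(\alpha,\beta):Q(\alpha,\beta)\neq\emptyset\}.
\end{align*}
A point of $A$ stays in $A$ when its coordinates decrease, and a point of $B$ stays in $B$ when they increase. Both sets are closed. Indeed, if $(\alpha_k,\beta_k)\to(\alpha,\beta)$ and $c_k\in P(\alpha_k,\beta_k)\subseteq D(o)$, then any accumulation point of the $c_k$ lies in $P(\alpha,\beta)$; similarly for $Q$.

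\begin{observ}
If there is a close cover, then $A\cap B\ne\emptyset$. Conversely, any $p\in P(\alpha,\beta)$ and $q\in Q(\alpha,\beta)$ form a cover.
\end{observ}
\begin{proof}
For the first statement, take parameters of the two rays in the definition of a close cover. For the second, the disks cover all values of $\gamma$ and $\delta$; for $\gamma(\alpha)$ and $\delta(\beta)$, if defined, this follows by continuity. Each point of $U$ lies on a segment from $o$ to such a value, and both disks contain $o$.
\end{proof}

It remains to decide whether $A$ meets $B$. Monotone searching would leave $O(N)$ unit squares to inspect. But in a single square the centers can move along $\Theta(N)$ constraints, so this alone gives only a quadratic bound. We will instead cut the parameter space at points that belong to neither $A$ nor $B$.

\paragraph{Splitting boxes.}
For a box $R=[\alpha_1,\alpha_2]\times[\beta_1,\beta_2]$, possibly degenerate, put
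\[
P_R=P(\alpha_1,\beta_1),\qquad Q_R=Q(\alpha_2,\beta_2),\qquad m_R=1+(\alpha_2-\alpha_1)+(\beta_2-\beta_1).
\]
We have $P(\alpha,\beta)\subseteq P_R$ and $Q(\alpha,\beta)\subseteq Q_R$ for all $(\alpha,\beta)\in R$. So we discard $R$ if $P_R$ or $Q_R$ is empty.

We proceed in \emph{generations}, the first of which consists of $[0,N]^2$. Let $R$ be a box of the current generation. Suppose that the open interval $(\alpha_1,\alpha_2)$ contains an integer. Let $i$ be a median such integer, and let $\ell=\{i\}\times[\beta_1,\beta_2]$. We compute $A\cap\ell$ and $B\cap\ell$. They are a closed initial part and a closed final part of $\ell$, possibly empty. If they meet, we answer ``yes''. Otherwise there are three cases.
\begin{itemize}
\item[(a)] If $\ell\subseteq A$, then $B$ misses $[\alpha_1,i]\times[\beta_1,\beta_2]$. We replace $R$ by $[i,\alpha_2]\times[\beta_1,\beta_2]$.
\item[(b)] If $\ell\subseteq B$, we symmetrically replace $R$ by $[\alpha_1,i]\times[\beta_1,\beta_2]$.
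\item[(c)] Otherwise we choose a point $(i,\beta)\in\ell\setminus(A\cup B)$. We take $\beta=\beta_1$ if $A\cap\ell=\emptyset$, else $\beta=\beta_2$ if $B\cap\ell=\emptyset$, and else the midpoint of the gap between the two parts. We replace $R$ by
\[
R'=[\alpha_1,i]\times[\beta,\beta_2]\quad\text{and}\quad R''=[i,\alpha_2]\times[\beta_1,\beta].
\]
By monotonicity, no point of $A\cap B$ is lost.
\end{itemize}
If only $(\beta_1,\beta_2)$ contains an integer, we exchange the roles of the coordinates. If neither interval does, the box is \emph{final} and passes unchanged to the next generation.

All boxes are final after $O(\log n)$ generations. The projections of the boxes of one generation to either axis have disjoint interiors. Each integer on each axis is therefore used for at most one cut. So a generation has $O(N)$ boxes, and $\sum_R m_R=O(N)$.

\begin{observ}\label{obs:disjoint}
In each generation, the sets $P_R$ are pairwise disjoint, and so are the sets $Q_R$.
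\end{observ}
\begin{proof}
Both sets shrink when we pass to a smaller box. In case (c), we have $P_{R'}\cap P_{R''}=P(i,\beta)=\emptyset$ and $Q_{R'}\cap Q_{R''}=Q(i,\beta)=\emptyset$.
\end{proof}

From now on we discuss only $P$ and $A$; the treatment of $Q$ and $B$ is symmetric. The \emph{whole} constraints are $D(o)$, $\Gamma_i=K(\gamma(i-1,i))$ and $\Delta_j=K(\delta(j-1,j))$, for $1\le i,j\le N$. We regard $P(\alpha,\beta)$ as the intersection of $D(o)$, the $\Gamma_i$ with $i\le\alpha$, the $\Delta_j$ with $j\le\beta$, and the \emph{partial} constraints $K(\gamma(\lfloor\alpha\rfloor,\alpha))$ and $K(\delta(\lfloor\beta\rfloor,\beta))$. A partial constraint is omitted if the coordinate is an integer. We fix one order of the whole constraints, and put the two partial constraints after them. This defines the labels of $P(\alpha,\beta)$.

\begin{lemma}\label{lem:packing}
In each generation, the numbers of distinct labels of the sets $P_R$ sum to $\Os(n\log n)$.
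\end{lemma}
\begin{proof}
The disk $D(o)$ and the partial constraints contribute $O(N)$. By symmetry it suffices to count top labels of the form $\Gamma_i$.

Take a balanced binary tree on $\{1,\dots,N\}$, and identify each node $v$ with its set of leaves. Let $K_v=\bigcap_{i\in v}\Gamma_i$, with the induced order of constraints. Its upper boundary is divided into $\Os(|v|)$ disjoint \emph{edges}, on each of which the top label is constant. For each box $R$, write $\{1,\dots,\lfloor\alpha_1\rfloor\}$ as a disjoint union of $O(\log n)$ nodes, and say that $R$ \emph{uses} these nodes. Let $k_v$ be the number of boxes that use $v$.

Let $\Gamma_i$ be the top label of $P_R$ at $x$, and let $v\ni i$ be used by $R$. Since $P_R\subseteq K_v\subseteq\Gamma_i$, these three sets have the same highest point with abscissa $x$. The constraints of $K_v$ are among those of $P_R$, so $\Gamma_i$ is also the top label of $K_v$ at $x$. Hence $P_R$ meets an edge of $K_v$ with label $\Gamma_i$. It is therefore enough to count, for each $v$, the pairs of a box $R$ using $v$ and an edge of $K_v$ that meets $P_R$.

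Choose a common point for each such pair. These points are distinct by Observation~\ref{obs:disjoint}. Read them from left to right and write down their boxes. There is no subsequence $R,R',R,R'$ with $R\ne R'$. Indeed, for four points on the graph of a concave function, the chord from the first to the third meets the chord from the second to the fourth. But these chords would lie in the disjoint convex sets $P_R$ and $P_{R'}$. By (F1), the sequence has at most $2k_v$ maximal runs of equal boxes. Consecutive points of a run lie on different edges, and the edge changes only $\Os(|v|)$ times along the whole sequence. So there are at most $2k_v+\Os(|v|)$ pairs. Finally, $\sum_v k_v$ and $\sum_v|v|$ are both $O(N\log N)$.
\end{proof}

\paragraph{Maintaining the constraints.}
With each box $R$ we store a set $W_R$ of whole constraints of $P_R$. It consists of $D(o)$, all whole labels of $P_R$, and at most four others. Together with the partial constraints of $P_R$, it has intersection $P_R$. For the first box, $W_R=\{D(o)\}$.

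For $(\alpha,\beta)\in R$, let $F_R(\alpha,\beta)$ consist of $W_R$, the $\Gamma_i$ with $\alpha_1<i\le\alpha$, the $\Delta_j$ with $\beta_1<j\le\beta$, and the partial constraints of $P(\alpha,\beta)$. This family has $|W_R|+O(m_R)$ members.

\begin{lemma}\label{lem:reduced}
The family $F_R(\alpha,\beta)$ has intersection $P(\alpha,\beta)$ and contains all labels of $P(\alpha,\beta)$.
\end{lemma}
\begin{proof}
All members of the family are constraints of $P(\alpha,\beta)$, and the omitted ones are whole constraints of $P_R$. Each partial constraint of $P_R$ is a superset of a member of the family. So the intersection of the family lies in $P_R$, and hence equals $P(\alpha,\beta)$.

Let a whole constraint $C$ of $P_R$ be, say, the top label of $P(\alpha,\beta)$ at $x$. As $P(\alpha,\beta)\subseteq P_R\subseteq C$, the three sets have the same highest point with abscissa $x$. Any constraint of $P_R$ that precedes $C$ is whole, so it is also a constraint of $P(\alpha,\beta)$ and cannot have this highest point. Thus $C$ is a label of $P_R$, and $C\in W_R$.
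\end{proof}

\begin{lemma}\label{lem:split}
We can split $R$, and compute the stored sets of the new boxes, in $\Os(\log^2 n)$ rounds. The work concerning $P$ and $A$ takes $\Os(|W_R|\log n+m_R\log^2 n)$ time. All box coordinates are simple, with a bound on the formula length that does not depend on the generation.
\end{lemma}
\begin{proof}
We compute $\bigcap W_R$ once. To decide whether $(i,\beta)\in A$, we compute the intersection of the other $O(m_R)$ members of $F_R(i,\beta)$ and intersect it with $\bigcap W_R$. This takes $\Os(|W_R|+m_R\log n)$ time and $\Os(\log n)$ rounds.

We first do this for the two ends of $\ell$. That determines $A\cap\ell$, unless $(i,\beta_1)\in A$ and $(i,\beta_2)\notin A$. In that case, we perform a binary search over $\beta_1$, $\beta_2$ and the integers between them. It finds consecutive values $\beta'<\beta''$ with $(i,\beta')\in A$ and $(i,\beta'')\notin A$. Let $j$ be the integer with $j-1\le\beta'<\beta''\le j$, and let $Z$ be the intersection of the whole constraints in $F_R(i,\beta')$. By Lemma~\ref{lem:reduced},
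\[
P(i,\beta)=Z\cap K(\delta(j-1,\beta))\qquad\text{for }\beta'\le\beta\le\beta''.
\]
For each trapezoid of $Z$, take the largest $\beta\in[j-1,j]$ such that the trapezoid meets $K(\delta(j-1,\beta))$. The maximum of these values is the upper end of $A\cap\ell$.

This value is defined by one part of $\delta$ and $O(1)$ whole constraints. Its definition does not refer to earlier cuts. By induction, every box coordinate is an integer or the average of two values of this kind, which proves the last statement. The integer part of a new coordinate is found by binary search.

Finally, let $(\alpha,\beta)$ be the lower left corner of a new box. We apply Lemma~\ref{lem:regions}(b) and (c) to $F_R(\alpha,\beta)$. By Lemma~\ref{lem:reduced}, this yields $P(\alpha,\beta)$ with its correct labels. We store $D(o)$ and the whole constraints among the labels and the four additional constraints.
\end{proof}

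\paragraph{Final boxes.}
A final box $R$ lies in a square $[i-1,i]\times[j-1,j]$. For $(\alpha,\beta)\in R$ we have
\[
P(\alpha,\beta)=P_R\cap K(\gamma(i-1,\alpha))\cap K(\delta(j-1,\beta)).
\]
For a trapezoid $\tau$ of $P_R$ and $\alpha\in[\alpha_1,\alpha_2]$, let $f_\tau(\alpha)$ be the largest $\beta\in[\beta_1,\beta_2]$ such that $\tau\cap K(\gamma(i-1,\alpha))\cap K(\delta(j-1,\beta))\ne\emptyset$. This is a simple partial function. The set $A\cap R$ is the part of $R$ on or below the upper envelope of the $f_\tau$. Likewise, $B\cap R$ is the part on or above a lower envelope with one function per trapezoid of $Q_R$. We compute and overlay the two envelopes. One test per interval of the overlay then decides whether $A\cap B\cap R\neq\emptyset$.

By Lemma~\ref{lem:packing}, $\sum_R|W_R|=\Os(n\log n)$ in each generation. So by Lemma~\ref{lem:split}, each of the $O(\log n)$ generations takes $\Os(n\log^2 n)$ time and $\Os(\log^2 n)$ rounds. By Lemmas~\ref{lem:regions}(a) and~\ref{lem:packing}, the final boxes have $\Os(n\log n)$ trapezoids in total, so they are handled within the same bounds. From a point of $A\cap B$ we obtain the centers by Lemma~\ref{lem:regions}(b). Together with Lemmas~\ref{lem:frames} and~\ref{lem:distant}, this gives the following.

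\begin{lemma}\label{lem:decision}
For any $r>0$, we can decide whether $r\ge r^*$, and if so find a cover of radius $r$, in $\Os(n\log^3 n)$ time and $\Os(\log^3 n)$ rounds.
\end{lemma}

\subsection{Optimization Algorithm}

We apply Megiddo's parametric search~\cite{megiddo83}. We maintain numbers $r_1<r^*\le r_2$, initially $0$ and $1$, and simulate the decision algorithm for all $r\in(r_1,r_2)$ at once. In each round, we collect the values of $r$ in this interval at which some test changes its outcome. We locate $r^*$ among them by repeated median selection, with $O(\log n)$ calls to the decision algorithm, and update $r_1$ and $r_2$. Every test of the round now has a constant outcome on $(r_1,r_2)$, so the simulation can continue.

At the end, the decision algorithm gives the same answer throughout $(r_1,r_2)$. This answer is ``no'', because $r_1<r^*$. Hence $r^*=r_2$, and one more call produces the centers. We make $\Os(\log^4 n)$ calls in total, so the running time is $\Os(n\log^7 n)$.

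\begin{theorem}\label{th:main}
Let $n$ compact semi-algebraic sets of constant description complexity in the plane be given. Two smallest congruent disks whose union contains all of them can be computed deterministically in $O(n\log^8 n)$ time. In particular, this bound holds for the general covering problem for $n$ disks.
\end{theorem}

Two disks cover a bounded polygonal region exactly when they cover its edges. So the bound also holds for any such region with $n$ edges, with or without holes.

\section{Intersecting Disks with Two Centers}\label{sec:hard}

We now reduce the uncovered point problem to the \emph{two-piercing problem}: given a set of disks, are there two points such that every disk contains one of them? The intersection problem and the restricted covering problem follow directly. A similar construction handles the discrete two-center problem.

We first normalize the instance. Let $M\ge2$ bound the absolute values of the input integers. Remove repeated points; we still write $n$ for the number of points. Apply the map $(a,b)\mapsto(a,\,b+(2M+1)a)$. Now the points have distinct second coordinates, and no line is horizontal. After sorting, the points are $(a_k,b_k)$ with integers $b_1<\dots<b_n$. Each line is the zero set of a function
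\[
\lambda(a,b)=a+\sigma b-\tau ,
\]
and we write $\lambda_k=\lambda(a_k,b_k)$. After replacing $M$ by a constant power of itself, all of $|a_k|,|b_k|,|\sigma|,|\tau|$ are at most $M$, and every nonzero $\lambda_k$ has absolute value at least $\eta=1/M$.

Let $\eps=M^{-c}$ for a sufficiently large constant $c$. We write $O_M(\eps^j)$ for a quantity of absolute value at most $M^{c_0}\eps^j$, where the constant $c_0$ does not depend on $c$. Thus $O_M(\eps)$ is much smaller than $\eta$.

\subsection{The Two-Piercing Problem}

The idea is to let two piercing points select one input point, and then to test this point against each line with one disk. We use local coordinates near $(-1,0)$ and $(1,0)$:
\[
p(X,Y)=(-1+\eps X,\ \eps Y),\qquad q(X,Y)=(1+\eps X,\ -\eps Y).
\]
Put $(a_0,b_0)=(0,-3M)$ and $(a_{n+1},b_{n+1})=(0,3M)$. Let $p_k=p(a_k,b_k)$ and $q_k=q(a_k,b_k)$. Let $h_{k,l}(z)$ be the signed vertical distance of $z$ above the line through $p_k$ and $q_l$.

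The \emph{selector} consists of the two disks of radius $2M\eps$ centered at $(\pm1,0)$ and, for $0\le k\le n$, the disks
\begin{align*}
E_k^-&=\{z: \phantom{-}h_{k,k+1}(z)+\eps^3\langle z-p_k,\,z-q_{k+1}\rangle\le0\},\\
E_k^+&=\{z: -h_{k+1,k}(z)+\eps^3\langle z-p_{k+1},\,z-q_k\rangle\le0\}.
\end{align*}
The disk $E_k^-$ has $p_k$ and $q_{k+1}$ on its boundary, and approximates the halfplane below them. The disk $E_k^+$ has $p_{k+1}$ and $q_k$ on its boundary, and approximates the halfplane above them.

\begin{lemma}\label{lem:selector}
For $1\le k\le n$, the points $p_k$ and $q_k$ pierce the selector. Conversely, any two points that pierce it have the form $p(X,Y)$ and $q(X',Y')$, where all four coordinates have absolute value at most $2M$ and, for some $1\le k\le n$,
\[
Y=b_k+O_M(\eps),\quad Y'=b_k+O_M(\eps),\quad X\le a_k+O_M(\eps),\quad X'\ge a_k-O_M(\eps).
\]
\end{lemma}
\begin{proof}
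Let $\mu_k=(b_k+b_{k+1})/2$. The lines $p_kq_{k+1}$ and $p_{k+1}q_k$ have slope $-\eps\mu_k+O_M(\eps^2)$. For $|X|,|Y|\le2M$, substitution gives
\begin{align}
p(X,Y)\in E_k^-&\iff Y-b_k+\eps\mu_k(X-a_k)+O_M(\eps^2)\le0,\label{e1}\\
q(X,Y)\in E_k^-&\iff b_{k+1}-Y+\eps\mu_k(X-a_{k+1})+O_M(\eps^2)\le0,\label{e2}\\
p(X,Y)\in E_k^+&\iff Y-b_{k+1}+\eps\mu_k(X-a_{k+1})+O_M(\eps^2)\ge0,\label{e3}\\
q(X,Y)\in E_k^+&\iff b_k-Y+\eps\mu_k(X-a_k)+O_M(\eps^2)\ge0.\label{e4}
\end{align}
Let $1\le l\le n$. The two small disks contain $p_l$ and $q_l$. If $l\le k$, then $p_l\in E_k^-$ and $q_l\in E_k^+$. If $l\ge k+1$, then $q_l\in E_k^-$ and $p_l\in E_k^+$. For $l\in\{k,k+1\}$ this holds by construction, and otherwise by (\ref{e1})--(\ref{e4}). This proves the first statement.

The small disks are disjoint, so a piercing pair consists of points $p=p(X,Y)$ and $q=q(X',Y')$ with coordinates bounded by $2M$. We have $p\notin E_0^-$ and $q\notin E_n^-$. So the least $k$ with $p\in E_k^-$ satisfies $1\le k\le n$, and $q\in E_{k-1}^-$. Similarly, $q\notin E_0^+$ and $p\notin E_n^+$, so there is an $l$ with $1\le l\le n$, $q\in E_l^+$ and $p\in E_{l-1}^+$. Up to errors $O_M(\eps)$, the four memberships give $b_l\le Y\le b_k\le Y'\le b_l$. Hence $k=l$, and $Y$ and $Y'$ are as claimed.

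Subtracting (\ref{e3}) for $k-1$ from (\ref{e1}) for $k$ gives $(\mu_k-\mu_{k-1})(X-a_k)\le O_M(\eps)$. Subtracting (\ref{e2}) for $k-1$ from (\ref{e4}) for $k$ gives $(\mu_k-\mu_{k-1})(X'-a_k)\ge-O_M(\eps)$. The bounds on $X$ and $X'$ follow, since $\mu_k-\mu_{k-1}\ge1$.
\end{proof}

For each input line $\lambda$, we add the disk $\{F_\lambda\le0\}$, where
\[
F_\lambda(x,y)=x^2+y^2-1-2\eps\tau x-2\sigma y+\eps\eta .
\]

\begin{lemma}\label{lem:piercing}
The resulting set of disks can be pierced by two points if and only if some input point lies on no input line.
\end{lemma}
\begin{proof}
For $|X|,|Y|\le2M$ we have
\begin{align*}
F_\lambda(p(X,Y))&=\eps\,(\eta-2\lambda(X,Y))+O_M(\eps^2),\\
F_\lambda(q(X,Y))&=\eps\,(\eta+2\lambda(X,Y))+O_M(\eps^2).
\end{align*}
So the disk of $\lambda$ contains $p_k$ if $\lambda_k\ge\eta$, and it contains $q_k$ if $\lambda_k\le-\eta$. If the $k$-th point lies on no line, then $p_k$ and $q_k$ pierce all disks.

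Conversely, let $p(X,Y)$ and $q(X',Y')$ pierce all disks, and take $k$ from Lemma~\ref{lem:selector}. Suppose that $\lambda_k=0$ for some line. Then $\lambda(X,Y)\le O_M(\eps)$ and $\lambda(X',Y')\ge-O_M(\eps)$. So $F_\lambda$ is positive at both points, a contradiction.
\end{proof}

Let the constructed disks have centers $c_i$ and radii $\rho_i$. They can be pierced by two points exactly when the intersection problem for them has optimal radius $0$. For restricted covering we reverse a transformation of Ahn et al.~\cite{ahn13}. Choose $\rho>\max_i\rho_i$, and replace each radius $\rho_i$ by $\rho-\rho_i$. The disk of radius $\rho$ centered at $p$ contains the $i$-th new disk if and only if $|pc_i|\le\rho_i$. So piercing is possible exactly when the optimal covering radius is at most $\rho$.

The weighted two-center problem asks for $p$ and $q$ that minimize $\max_i w_i\min(|pc_i|,|qc_i|)$. With $w_i=1/\rho_i$, piercing is possible exactly when the minimum is at most $1$.

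\subsection{The Discrete Case}

We keep $M$, $\eta$ and $\eps$, and add the $2n$ \emph{auxiliary} lines $\lambda(a,b)=a\pm(2M+2)(b-b_k-1/2)$ for $1\le k\le n$. They satisfy $|\lambda_l|\ge1$ at every input point. For each $k$, both signs of $\lambda_k$ occur among them. For any $k\ne l$, one of them has $\lambda_k\le-1$ and $\lambda_l\ge1$.

For $1\le k\le n$, take the unit vector $e_k=(1-\eps^2b_k^2,\,-2\eps b_k)/(1+\eps^2b_k^2)$. Let $V$ consist of the two points $(\pm3/2,0)$, the point $z_\lambda=(\eps^3\tau,\ \eps^2\sigma/2)$ for each input or auxiliary line $\lambda$, and the points
\[
\bar p_k=\bigl(\eps^3(a_k-\eta/2)-1\bigr)e_k,\qquad \bar q_k=\bigl(\eps^3(a_k+\eta/2)+1\bigr)e_k .
\]
The points $\bar p_k$, $z_\lambda$ and $\bar q_k$ are within $O_M(\eps)$ of $(-1,0)$, $(0,0)$ and $(1,0)$, respectively.

\begin{lemma}
Two unit disks centered at points of $V$ can cover $V$ if and only if some input point lies on no input line.
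\end{lemma}
\begin{proof}
We have $\langle z_\lambda,e_k\rangle=\eps^3(a_k-\lambda_k)+O_M(\eps^4)$ and $|z_\lambda|^2=O_M(\eps^4)$. Hence
\[
|z_\lambda-\bar p_k|^2=1+\eps^3(\eta-2\lambda_k)+O_M(\eps^4),\qquad
|z_\lambda-\bar q_k|^2=1+\eps^3(\eta+2\lambda_k)+O_M(\eps^4).
\]
With $r=1$, it follows that $z_\lambda\in D(\bar p_k)$ exactly when $\lambda_k>0$, and $z_\lambda\in D(\bar q_k)$ exactly when $\lambda_k<0$. These two disks always cover the other points of $V$. So they cover $V$ if and only if the $k$-th point lies on no input line.

Now take any two unit disks with centers in $V$ that cover $V$. To cover $(-3/2,0)$, one center must be this point or some $\bar p_k$. Likewise, the other must be $(3/2,0)$ or some $\bar q_l$. The disks centered at $(\pm3/2,0)$ contain no $z_\lambda$, and each of $D(\bar p_k)$ and $D(\bar q_l)$ misses the point of some auxiliary line. So the centers are $\bar p_k$ and $\bar q_l$. If $k\neq l$, then an auxiliary line has $\lambda_k<0<\lambda_l$, and its point is in neither disk. Thus $k=l$.
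\end{proof}

Both constructions take linear time after sorting, which proves our last result.

\begin{theorem}
The uncovered point problem for $n$ points and $n$ lines reduces in $O(n\log n)$ time to one instance of size $O(n)$ of each of the following planar problems: two-piercing of disks, the intersection problem, the restricted covering problem, the weighted two-center problem, and the discrete two-center problem. So, for any constant $\kappa>1$, an $O(n^\kappa)$-time algorithm for one of them yields an $O(n^\kappa)$-time algorithm for the uncovered point problem.
\end{theorem}

\end{document}
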